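\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\sSigma}{\Sigma_{s}}
\newcommand{\pSigma}{\Sigma_{p}}
\newcommand{\psigma}{\sigma_{p}}
\newcommand{\penc}[1]{\langle#1\rangle}
\newcommand{\lcpinf}{\mathsf{lcp}^{\infty}}
\newcommand{\LCPinf}{\mathsf{LCP}^{\infty}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\Mstr}{\mathsf{M}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\FPQ}{\mathsf{FPQ}}
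\newcommand{\FNQ}{\mathsf{FNQ}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ta}{\mathtt{a}}

\title{A Simpler Online Construction of Compact Indexes\\ for Parameterized Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings over static and parameter symbols parameterized match (p-match) if a one-to-one renaming of the parameter symbols turns one into the other.
Iseri et al.\ [ICALP 2024] proved that an index for p-matching can be built online in $O(n\frac{\lg\psigma\lg n}{\lg\lg n})$ time and $O(n\lg\sigma)$ bits, where $n$ is the text length, $\sigma$ is the alphabet size and $\psigma$ is the number of distinct parameter symbols in the text.
Their algorithm places each new suffix by a search that needs a long case analysis and an amortization argument, and their queries use two-dimensional range counting.
We give a simpler proof of the same theorem that needs none of these.
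It adds one bit vector, which cuts the first column of the parameterized Burrows-Wheeler transform into sorted buckets.
A search within one bucket then gives the rank of a new suffix, the update of the bit vector itself, and the hard case of backward search.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\sSigma$ be an alphabet of \emph{static symbols} (\emph{s-symbols}) and $\pSigma$ a disjoint alphabet of \emph{parameter symbols} (\emph{p-symbols}).
Strings over their union are called \emph{p-strings}, and two of them \emph{p-match} if some bijection on $\pSigma$ turns one into the other.
The notion is due to Baker~\cite{Baker93}, who used it to find duplicated code; see~\cite{Survey} for later developments.

An index for p-matching preprocesses a text so that the substrings p-matching a given pattern can be counted and located quickly.
Parameterized suffix trees~\cite{Baker93} and suffix arrays~\cite{Deguchi} do this in $\Theta(n\lg n)$ bits for a text of length $n$.
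Ganguly et al.~\cite{GST} reduced the space to $O(n\lg\sigma)$ bits with the parameterized Burrows-Wheeler transform (pBWT), and Kim and Cho~\cite{KimCho} simplified their index.
Hashimoto et al.~\cite{Hashimoto} computed the pBWT online, from right to left, in $O(n\frac{\psigma\lg n}{\lg\lg n})$ time.
Iseri et al.~\cite{Iseri} replaced the factor $\psigma$ by $\lg\psigma$ and made the structure searchable during its construction.
Theirs is the only proof of this result that we know of.

The main task in an online construction is to find the rank of the new suffix among the old ones.
The algorithm of~\cite{Iseri} searches for a lexicographic neighbor of that suffix in a loop with eight exits.
The loop may run for $\Theta(\psigma)$ rounds and is paid for by a potential function.
Backward search is then supported by a separate argument based on range counting.

In this paper, we replace the loop by a formula.
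We give each suffix an \emph{anchor}, which is a prefix of the encoding of the next shorter suffix, and observe that sorting the suffixes also sorts their anchors.
One bit vector records how the two sorted lists interleave.
The anchors that fall between two consecutive suffixes are all prefixes of the larger one, so a single search among them tells how many anchors precede a given string (Lemma~\ref{lem:bucket}).
This fact drives both the construction and the queries, and each text or pattern symbol costs a constant number of operations on dynamic strings.

Several ingredients come from earlier work.
Anchors and their counts are closely related to the $\mathsf{zeroNode}$ and $\mathsf{fSum}$ functions that Ganguly et al.~\cite{GST} define on a static suffix tree.
The encoding with $\infty$ and the arrays $\Fstr$ and $\Lstr$ follow~\cite{KimCho}.
The array $\LCPinf$ and the plan of obtaining the new rank by counting appear in~\cite{Hashimoto}.
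We follow~\cite{Iseri} in sorting suffixes rather than rotations, in updating $\LCPinf$, and in the use of sampling~\cite{FM}.
Lemma~\ref{lem:order} recasts comparison rules found in these papers as a sorting key.
Our contribution is to keep the anchor counts in a dynamic bit vector and to derive the remaining steps from Lemma~\ref{lem:bucket}.
Apart from Baker's encoding, no result on p-matching is used without proof.

We work under the assumptions of~\cite{Iseri}.
The machine is a word RAM with $\Omega(\lg n)$-bit words, a symbol occupies $O(\lg n)$ bits, and s-symbols can be told from p-symbols in constant time.
We write $\lg x$ for $\max\{1,\log_2x\}$.
The theorem we reprove is the following.

\begin{theorem}[Iseri et al.~\cite{Iseri}]\label{theo:index}
Let a p-string of length $n$ over $(\sSigma\cup\pSigma)\subseteq[0..\sigma]$, with $\psigma$ distinct p-symbols, be read from right to left.
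An index for p-matching on the part read so far can be maintained in $O(n\frac{\lg\psigma\lg n}{\lg\lg n})$ total time and $O(n\lg\sigma)$ bits of space.
At every stage, the occurrences of a pattern of length $m$ can be counted in $O(m\frac{\lg\psigma\lg n}{\lg\lg n})$ time and located in $O(m\frac{\lg\psigma\lg n}{\lg\lg n}+\occ\frac{\lg^2n}{\lg\sigma\lg\lg n})$ time, where $\occ$ is their number.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notations and tools}
We write $w[i..j]$ for a substring of $w$, $w[i..]$ for a suffix, and $\eps$ for the empty string.
Strings and tuples are compared lexicographically, a proper prefix being smaller.
We often use that
\begin{equation}\label{eq:sandwich}
\text{if $v\le u\le u'$ and $v$ is a prefix of $u'$, then $v$ is a prefix of $u$.}
\end{equation}

The query $\rank_c(w,i)$ counts the occurrences of $c$ in $w[1..i]$, and $\select_c(w,i)$ gives the position of the $i$-th one.
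The query $\FPQ_{<d}(w,i)$ gives the largest $j\le i$ with $w[j]<d$.
The query $\FNQ_{>d}(w,i)$ gives the smallest $j\ge i$ with $w[j]>d$, or $|w|+1$ if there is none.
We need two general-purpose data structures.

\begin{lemma}[Munro and Nekrich~\cite{MN}]\label{lem:drs}
A string of length at most $n$ over an integer alphabet of size $s=O(n)$ can be kept in $O(n\lg s)$ bits so that access, $\rank$, $\select$, insertion and deletion take $O(\frac{\lg n}{\lg\lg n})$ worst-case time.
\end{lemma}

\begin{lemma}[wavelet trees~\cite{GGV,Navarro}]\label{lem:wt}
A string of at most $n$ integers from $[0..s]$ can be kept in $O(n\lg s)$ bits so that insertion, deletion, range minimum, $\FPQ$ and $\FNQ$ take $O(\frac{\lg s\lg n}{\lg\lg n})$ time.
If $s$ is not known in advance, an additional $O(n\frac{\lg s\lg n}{\lg\lg n})$ time is spent in total.
\end{lemma}
\begin{proof}
Store each level of a wavelet tree as one bit vector of Lemma~\ref{lem:drs}.
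An update changes one bit per level.
A range minimum query descends to the left child whenever the range is non-empty there.
For $\FPQ_{<d}(w,i)$, map $i$ down the path to leaf $d$.
The entries below $d$ are those that leave this path to the left.
So we walk back up with the best position found so far, and wherever the path turned right we compare it with the last $0$-bit at or before the image of $i$.
The query $\FNQ$ is symmetric.
Each operation uses $O(1)$ bit vector operations per level.
When a value outgrows the tree, we add a top level of zeros by at most $n$ insertions, and this happens $O(\lg s)$ times.
\end{proof}

\subsection{Parameterized strings}
We append a fresh s-symbol $\$$ to the text; it occurs in no pattern.
We identify $\$$ with $0$ and rename the other s-symbols $-1,-2,\dots$ in the order in which they are first read.

The \emph{encoding} $\penc{w}$ of a p-string $w$ keeps the s-symbols.
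It replaces the leftmost occurrence of each p-symbol by $\infty$, which exceeds all integers, and every other occurrence by the distance to the preceding one.
A prefix of $w$ is encoded by the corresponding prefix of $\penc{w}$, and two p-strings p-match exactly when their encodings are equal~\cite{Baker93}.
Note that a finite entry at position $h$ of an encoding is less than $h$.

Let $\lcpinf(u,v)$ count the $\infty$'s in the longest common prefix of $u$ and $v$.
Let $\pre_d(v)$ be the prefix of $v$ that ends at its $d$-th $\infty$, or $\eps$ if $d\le0$.
Whenever it is defined,
\begin{equation}\label{eq:pre}
\text{$\pre_d(v)$ is a prefix of $u$ if and only if $d\le\lcpinf(u,v)$.}
\end{equation}

For an s-symbol $c$, let $\pi(cw)=c$.
For a p-symbol $c$, let $\pi(cw)$ be one plus the number of distinct p-symbols in the longest prefix of $w$ that avoids $c$.

For the analysis only, we pad the text after $\$$ with its $\psigma$ p-symbols, in the order in which they are first read.
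From now on, a \emph{suffix} is a suffix of the padded text that starts at or before $\$$.
The padding does not affect $\pi$: a p-symbol $c$ read for the first time is preceded in the padding by exactly the p-symbols read before it.
Nor does the padding create occurrences of a pattern, since these cannot cross $\$$.
Its purpose is that every suffix contains every p-symbol of the text.
Hence, for every suffix $cS$ with $x=\pi(cS)$, we get $\penc{cS}$ from $\penc{S}$ by the following rule.
\begin{quote}
If $x\le0$, prepend $x$. If $x>0$, replace the $x$-th $\infty$ by its position $h$, and then prepend $\infty$.
\end{quote}
The encodings of two distinct suffixes have $\$$ at different positions, so neither is a prefix of the other.

We define the \emph{anchor} and the \emph{key} of a suffix $X$ by
\[
\alpha(X)=\pre_{\pi(X)}(\penc{X[2..]}),\qquad
\key(X)=\bigl(\alpha(X),\ \pi(X),\ \penc{X[2..]}\bigr).
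\]

\begin{lemma}\label{lem:order}
Let $X\ne Y$ be suffixes with $x=\pi(X)$, $y=\pi(Y)$ and $e=\lcpinf(\penc{X[2..]},\penc{Y[2..]})$.
Then $\penc{X}<\penc{Y}$ if and only if $\key(X)<\key(Y)$. Moreover,
\begin{equation}\label{eq:lcp}
\lcpinf(\penc{X},\penc{Y})=
\begin{cases}
e & \text{if $x=y\le e$,}\\
\max\{0,\min\{x,y,e+1\}\} & \text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
By symmetry assume $x\le y$.
If $x<y$ and $x\le0$, then $\penc{X}$ has the smaller first entry and $X$ has the smaller key, so both claims hold.
Otherwise $\penc{X}$ and $\penc{Y}$ have the same first entry, and $X[2..]$ and $Y[2..]$ are distinct suffixes.
Let $z$ be the longest common prefix of $\penc{X[2..]}$ and $\penc{Y[2..]}$.
\begin{itemize}
\item If $x=y\le e$, the anchors are equal, and the rule changes the two strings in the same way without touching anything after $z$.
So both orders are decided by $\penc{X[2..]}$ and $\penc{Y[2..]}$.
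The common prefix gains an $\infty$ exactly when it loses one, and thus still has $e$.
\item If $0<x\le e$ and $x<y$, then $\alpha(X)$ is a proper prefix of $\alpha(Y)$.
The first mismatch is now at the $x$-th $\infty$ of $z$, which becomes finite only in $\penc{X}$.
So $X$ is smaller in both orders, and the common prefix has $1+(x-1)$ $\infty$'s.
\item If $x>e$, both anchors extend beyond $z$, so they are ordered by the mismatch at position $h=|z|+1$.
The rule leaves $z$ intact.
If it replaces an $\infty$ at position $h$, the new entry $h$ still exceeds the entry of the other string.
So the same mismatch orders $\penc{X}$ and $\penc{Y}$ in the same way, and their common prefix $\infty z$ has $e+1$ $\infty$'s.\qedhere
\end{itemize}
\end{proof}

Let $T$ be the longest suffix read so far, and let $S_1,\dots,S_N$ be the suffixes read so far, sorted by their encodings $E_1<\dots<E_N$.
We call the indices \emph{rows}, and denote the row of $T$ by $k$.
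For $i\ne k$, let $\LF(i)$ be the row of the suffix that is one symbol longer than $S_i$.
Put $\alpha_i=\alpha(S_i)$ and
\[
\Fstr[i]=\pi(S_i),\qquad \Lstr[i]=\Fstr[\LF(i)],\qquad \LCPinf[i]=\lcpinf(E_{i-1},E_i),
\]
where $\Lstr[k]=0$ and $\LCPinf[1]=0$.
Table~\ref{table:arrays} gives an example.

\begin{corollary}\label{cor:basic}
The following hold.
\begin{enumerate}
\item[(a)] The pairs $(\alpha_j,\Fstr[j])$ are in non-decreasing order, and each $\alpha_j$ equals $\pre_{\Fstr[j]}(E_i)$ for some $i$.
\item[(b)] For $x\ne0$, $\LF$ maps the $t$-th occurrence of $x$ in $\Lstr$ to the $t$-th occurrence of $x$ in $\Fstr$.
Its inverse is therefore $\FL(j)=\select_x(\Lstr,\rank_x(\Fstr,j))$, where $x=\Fstr[j]\ne0$.
\item[(c)] For $i<j$, $\lcpinf(E_i,E_j)=\min\LCPinf[i+1..j]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:order} and the definition of anchors.
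For (b), let $i<i'$ and $\Lstr[i]=\Lstr[i']=x$.
Neither of $\pre_x(E_i)$ and $\pre_x(E_{i'})$ is a proper prefix of the other, so $E_i<E_{i'}$ gives $\pre_x(E_i)\le\pre_x(E_{i'})$.
Comparing keys gives $\LF(i)<\LF(i')$.
For (c), the longest common prefix of $E_i$ and $E_j$ is the shortest of those of adjacent rows in $[i..j]$, and it is a prefix of each of them.
\end{proof}

\begin{table}[t]
\centering
\caption{The arrays for the text $\mathtt{xyxayyx}$, padded to $\mathtt{xyxayyx\$xy}$, with s-symbols $\ta=-1$ and $\$=0$.
Here $k=8$ and $\Mstr=0001\,01\,001\,01\,1\,01\,1\,1$.
Only $\Fstr$, $\Lstr$, $\LCPinf$ and $\Mstr$ are stored.}
\label{table:arrays}
\smallskip
\begin{tabular}{|c||l|l|l||c|c|c|c|}
\hline
$i$ & $S_i$ & $E_i$ & $\alpha_i$ & $\Fstr[i]$ & $\Lstr[i]$ & $\LCPinf[i]$ & $A(i)$\\
\hline
1 & $\mathtt{ayyx\$xy}$    & $\ta\infty1\infty\$24$      & $\eps$              & $\ta$ & 2     & 0 & 3\\
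2 & $\mathtt{\$xy}$        & $\$\infty\infty$            & $\eps$              & $\$$  & 1     & 0 & 4\\
3 & $\mathtt{xayyx\$xy}$   & $\infty\ta\infty14\$24$     & $\ta\infty1\infty$  & 2     & 2     & 0 & 6\\
4 & $\mathtt{x\$xy}$       & $\infty\$2\infty$           & $\$\infty$          & 1     & 2     & 1 & 7\\
5 & $\mathtt{yyx\$xy}$     & $\infty1\infty\$24$         & $\infty$            & 1     & $\ta$ & 1 & 7\\
6 & $\mathtt{yxayyx\$xy}$  & $\infty\infty\ta314\$24$    & $\infty\ta\infty$   & 2     & 2     & 1 & 8\\
7 & $\mathtt{yx\$xy}$      & $\infty\infty\$24$          & $\infty\$2\infty$   & 2     & 1     & 2 & 8\\
8 & $\mathtt{xyxayyx\$xy}$ & $\infty\infty2\ta314\$24$   & $\infty\infty$      & 2     & $\$$  & 2 & 8\\
\hline
\end{tabular}
\end{table}

\subsection{Buckets of anchors}
Regard $E_0$ as smaller than every string, including $\eps$.
Let $A(i)$ be the number of $j$ with $\alpha_j\le E_i$, and define \emph{bucket $i$} as
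\[
\{\,j\mid E_{i-1}<\alpha_j\le E_i\,\}=[A(i-1)+1..A(i)].
\]
By Corollary~\ref{cor:basic}(a), buckets $1,\dots,N$ partition the positions of $\Fstr$.
The bit vector $\Mstr$ lists the buckets in order, with one $0$ per element and a closing $1$.
Thus $A(0)=0$ and $A(i)=\select_1(\Mstr,i)-i$ for $i\ge1$.
Our main query is
\[
C(i,d)=A(i-1)+|\{\,j\text{ in bucket }i\mid\Fstr[j]\le d\,\}|.
\]

\begin{lemma}\label{lem:bucket}
Every $j$ in bucket $i$ satisfies $\alpha_j=\pre_{\Fstr[j]}(E_i)$, and $\Fstr$ is non-decreasing within the bucket.
For every string $u$ with $E_{i-1}<u\le E_i$, the number of $j$ with $\alpha_j\le u$ is $C(i,\lcpinf(u,E_i))$.
\end{lemma}
\begin{proof}
Let $j$ be in bucket $i$, with $\alpha_j=\pre_{\Fstr[j]}(E_{i'})$.
Since $E_{i'}\ge\alpha_j>E_{i-1}$, we have $\alpha_j\le E_i\le E_{i'}$, and by~\eqref{eq:sandwich} $\alpha_j$ is a prefix of $E_i$.
The pair $(\pre_d(E_i),d)$ increases with $d$, so $\Fstr$ is sorted within the bucket.

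Anchors in earlier buckets are smaller than $u$, and those in later buckets are larger.
For $j$ in bucket $i$, \eqref{eq:sandwich} shows that $\alpha_j\le u$ exactly when $\alpha_j$ is a prefix of $u$.
By~\eqref{eq:pre}, this means $\Fstr[j]\le\lcpinf(u,E_i)$.
\end{proof}

The proof uses nothing about the list of pairs $(\alpha_j,\Fstr[j])$ beyond Corollary~\ref{cor:basic}(a).
In particular, it does not require the list to have length $N$.
Since buckets are sorted, we have
\begin{equation}\label{eq:C}
C(i,d)=\min\{A(i),\ \FNQ_{>d}(\Fstr,A(i-1)+1)-1\}.
\end{equation}

\section{Online construction algorithm}\label{sec:algorithm}
We maintain $\Fstr$, $\Lstr$, $\LCPinf$, $\Mstr$ and $k$.
When only $\$$ has been read, the first three each consist of a single $0$, and $\Mstr=01$ and $k=1$.
Algorithm~\ref{algo:update} passes from $T$ to $\hat T=cT$.
The old suffixes keep their encodings and anchors, so the task is to insert one row and one anchor.
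Throughout this section, $x=\pi(\hat T)\ne0$, $\hat k$ is the row that $\hat T$ receives, and $N$ and $E_i$ refer to the old rows.

\begin{algorithm2e}[t]
\caption{Prepending a symbol $c$ to $T$, given $x=\pi(cT)$.}
\label{algo:update}
$l\leftarrow\FPQ_{<x}(\LCPinf,k)$ if $x>0$, and $l\leftarrow1$ otherwise\;\label{ln:l}
$\hat k\leftarrow C(l,x-1)+\rank_x(\Lstr,k)-\rank_x(\Lstr,l-1)+1$\;\label{ln:khat}
$e_-\leftarrow\lambda(\hat k-1)$ and $e_+\leftarrow\lambda(\hat k)$, where $\lambda$ is defined in Subsection~\ref{sec:maintain}\;\label{ln:lambda}
if $\hat k\le N$, set $\LCPinf[\hat k]\leftarrow e_+$; in any case, insert $e_-$ into $\LCPinf$ at $\hat k$\;\label{ln:lcp}
insert $x$ into $\Fstr$ at $\hat k$, and insert $0$ into $\Mstr$ just before its $l$-th $1$\;\label{ln:anchor}
$g\leftarrow C(\hat k,e_+)$ if $\hat k\le N$, and $g\leftarrow N+1$ otherwise\;\label{ln:g}
insert $1$ into $\Mstr$ at $g+\hat k$\;\label{ln:row}
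set $\Lstr[k]\leftarrow x$, insert $0$ into $\Lstr$ at $\hat k$, and set $k\leftarrow\hat k$\;\label{ln:L}
\end{algorithm2e}

\subsection{How to compute $\hat k$}\label{sec:khat}
\begin{lemma}\label{lem:khat}
Line~\ref{ln:l} finds the row $l$ with $E_{l-1}<\alpha(\hat T)\le E_l$, and Line~\ref{ln:khat} computes $\hat k$.
\end{lemma}
\begin{proof}
Write $\hat\alpha=\alpha(\hat T)=\pre_x(E_k)$.
By~\eqref{eq:pre} and Corollary~\ref{cor:basic}(c), the rows $i\le k$ for which $\hat\alpha$ is a prefix of $E_i$ are those in $[l..k]$.
By~\eqref{eq:sandwich}, $E_{l-1}<\hat\alpha\le E_l$.

By Lemma~\ref{lem:order}, $\hat k-1$ is the number of old suffixes whose key is below $(\hat\alpha,x,E_k)$.
Buckets before $l$ have smaller anchors, and buckets after $l$ have larger ones.
Within bucket $l$, the pair $(\alpha_j,\Fstr[j])$ compares with $(\hat\alpha,x)$ as $\Fstr[j]$ compares with $x$, since both pairs have the form $(\pre_d(E_l),d)$.
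So $C(l,x-1)$ keys are smaller in their first two components.
The keys that tie in these components belong to the rows $\LF(i)$ for which $\Lstr[i]=x$ and $\hat\alpha$ is a prefix of $E_i$.
Such a key is smaller exactly when $i<k$.
As $\Lstr[k]\ne x$, the difference of ranks counts these $i$.
\end{proof}

For example, prepending $\mathtt{x}$ in Table~\ref{table:arrays} gives $\pi(\hat T)=1$, $l=3$ and $\hat k=4+2-1+1=6$.

\subsection{How to maintain $\LCPinf$ and $\Mstr$}\label{sec:maintain}
Let $\lambda(j)=\lcpinf(\penc{\hat T},E_j)$ for $j\in[1..N]$, and $\lambda(j)=0$ for other $j$.
If $\Fstr[j]=0$, then $E_j$ starts with $\$$ and $\lambda(j)=0$.
Otherwise $S_j[2..]$ is in row $\FL(j)\ne k$.
One range minimum query then gives $e=\lcpinf(E_k,E_{\FL(j)})$, and~\eqref{eq:lcp} with $y=\Fstr[j]$ gives $\lambda(j)$.

\begin{lemma}\label{lem:update}
Algorithm~\ref{algo:update} turns $\Fstr$, $\Lstr$, $\LCPinf$, $\Mstr$ and $k$ for $T$ into those for $\hat T$.
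\end{lemma}
\begin{proof}
The updates of $\Fstr$, $\Lstr$, $\LCPinf$ and $k$ follow from their definitions, because the new row goes between the old rows $\hat k-1$ and $\hat k$.

Consider $\Mstr$. By Lemma~\ref{lem:khat}, the new anchor belongs to bucket $l$.
So after Line~\ref{ln:anchor}, $\Fstr$ and $\Mstr$ describe the $N+1$ anchors of the suffixes of $\hat T$, bucketed by the $N$ old rows.
This list is sorted, and each of its anchors is a prefix of some old $E_i$, so Lemma~\ref{lem:bucket} and~\eqref{eq:C} apply to it.
If $\hat k\le N$, then $E_{\hat k-1}<\penc{\hat T}<E_{\hat k}$, and exactly $C(\hat k,e_+)$ anchors are at most $\penc{\hat T}$.
If $\hat k=N+1$, all $N+1$ anchors are.
The $1$ of the new row must therefore follow $g$ zeros and $\hat k-1$ ones, which is where Line~\ref{ln:row} puts it.
\end{proof}

\subsection{Dynamic data structures and analysis}\label{sec:analysis}
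We may assume that $n$ is known up to a factor of two.
Otherwise we keep the symbols read so far and rebuild everything whenever their number doubles, which changes the bounds by a constant factor.
We do not need to know $\psigma$.

Let $s=\min\{\sigma+1,n\}$, and note that $s\lg n=O(n\lg\sigma)$.
The entries of $\Fstr$ and $\Lstr$ lie in $[-s..s]$.
We store $\Fstr$, $\Lstr$ and $\Mstr$ by Lemma~\ref{lem:drs}.
We store $\LCPinf$, and a second copy of $\Fstr$ with its negative entries replaced by $0$, by Lemma~\ref{lem:wt}; their entries lie in $[0..\psigma]$.

The second copy evaluates~\eqref{eq:C} for all $d\ge0$.
A negative $d$ arises only in $C(1,x-1)$ with $x<0$.
Bucket $1$ is sorted and holds all non-positive entries of $\Fstr$.
So this value is $\select_x(\Fstr,1)-1$ if $x$ occurs in $\Fstr$.
If not, the value is $0$, because a new s-symbol is smaller than all earlier ones.

It remains to compute $x$ from $c$.
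For s-symbols, we keep the renaming in an exponential search tree, a dictionary for $O(\lg n)$-bit keys with linear space and $O(\sqrt{\lg n/\lg\lg n})$ worst-case time per operation~\cite{AT}.
For a p-symbol $c$, $x-1$ is the number of distinct p-symbols read since $c$ was last read, or since the start if $c$ is new.
One balanced search tree maps each p-symbol to the time it was last read, and a second one stores these times with subtree sizes.
Together they give $x$ in $O(\lg\psigma)$ time.
The three trees take $O(s\lg n)$ bits.

\begin{lemma}\label{lem:online}
$\Fstr$, $\Lstr$, $\LCPinf$ and $\Mstr$ can be built online in $O(n\frac{\lg\psigma\lg n}{\lg\lg n})$ time and $O(n\lg\sigma)$ bits.
\end{lemma}
\begin{proof}
The structures above occupy $O(n\lg\sigma)$ bits.
Each text symbol causes a constant number of operations on them, each taking $O(\frac{\lg\psigma\lg n}{\lg\lg n})$ time.
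The additional cost in Lemma~\ref{lem:wt} is within the same total bound.
\end{proof}

\section{Extendable compact index for p-matching}\label{sec:bws}
For a pattern $w$, the rows $i$ for which $\penc{w}$ is a prefix of $E_i$ form an interval, called the \emph{$w$-interval}.
For non-empty $w$, these rows correspond to the occurrences of $w$.
The $\eps$-interval is $[1..N]$, and the next lemma extends a pattern by one symbol to the left.

\begin{lemma}\label{lem:bws}
Let the $w$-interval $[l..r]$ be non-empty, let $e$ be the number of distinct p-symbols in $w$, and let $x=\pi(cw)$.
\begin{enumerate}
\item[(a)] If $c$ is an s-symbol or occurs in $w$, put $a=\rank_x(\Lstr,l-1)$ and $b=\rank_x(\Lstr,r)$.
The $cw$-interval is empty if $a=b$, and is $[\select_x(\Fstr,a+1)..\select_x(\Fstr,b)]$ otherwise.
\item[(b)] If $c$ is a p-symbol absent from $w$, the $cw$-interval is $[C(l,e)+1..A(r)]$.
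\end{enumerate}
\end{lemma}
\begin{proof}
A suffix $c'S_i$ can begin with a p-match of $cw$ only if $i\in[l..r]$.
Take such an $i$, and let $w'$ be the prefix of $S_i$ that p-matches $w$.

In case (a), $c'w'$ p-matches $cw$ exactly when $c'$ is the same s-symbol as $c$, or is a p-symbol whose leftmost position in $w'$ equals that of $c$ in $w$.
Either way the condition is $\Lstr[i]=x$, and Corollary~\ref{cor:basic}(b) gives the claim.

In case (b), the condition is that $c'$ is a p-symbol absent from $w'$, that is, $\Lstr[i]>e$.
Put $u=\penc{w}$.
We have $i\in[l..r]$ and $\Lstr[i]>e$ exactly when $u$ is a proper prefix of $\alpha_{\LF(i)}=\pre_{\Lstr[i]}(E_i)$.
So the $cw$-interval consists of the rows $j$ whose anchor properly extends $u$.
These are the rows with $u<\alpha_j\le E_r$.
Indeed, such an anchor is a prefix of some $E_i$ with $i\le r$, and the converse is~\eqref{eq:sandwich}.
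Exactly $A(r)$ anchors are at most $E_r$.
Since $E_{l-1}<u\le E_l$ and $\lcpinf(u,E_l)=e$, Lemma~\ref{lem:bucket} shows that exactly $C(l,e)$ anchors are at most $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:index}]
We build the index by Lemma~\ref{lem:online}.
To count, we read the pattern from right to left and apply Lemma~\ref{lem:bws} to each symbol.
We answer $0$ as soon as the interval becomes empty or we meet an s-symbol that is missing from the dictionary.
The values $x$ and $e$ come from a temporary pair of search trees as in Subsection~\ref{sec:analysis}.
These never hold more than $\psigma+1$ symbols, because a pattern with more than $\psigma$ distinct p-symbols has an empty interval.
Each step thus takes $O(\frac{\lg\psigma\lg n}{\lg\lg n})$ time, and the answer is the length of the final interval.

To locate, we sample suffixes as in~\cite{FM,Iseri}.
Number the suffixes $0,1,\dots,N-1$ in the order of reading, so that suffix number $t$ starts at position $N-t$ of the current text.
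Let $\Delta=\lceil\lg n/\lg\sigma\rceil$, which is $O(\lg n/\lg\sigma)$ since $\lg\sigma=O(\lg n)$.
A bit vector marks the rows whose suffix number is a multiple of $\Delta$, and a string lists these numbers, divided by $\Delta$, in row order.
Stored by Lemma~\ref{lem:drs}, the two take $O(n+(n/\Delta)\lg n)=O(n\lg\sigma)$ bits and need $O(1)$ operations per text symbol.

An application of $\FL$ lowers the suffix number by one.
It takes $O(\frac{\lg n}{\lg\lg n})$ time, as it uses only the structures of Lemma~\ref{lem:drs}.
From any row, fewer than $\Delta$ applications lead to a marked row, and the number stored there plus the number of steps is the original suffix number.
Each occurrence is therefore located in $O(\frac{\lg^2n}{\lg\sigma\lg\lg n})$ time.
\end{proof}

Since no range counting is involved, the wavelet trees can also be replaced by something more elementary.
Cut each of the two strings they store into blocks of $\Theta(\lg n)$ entries.
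Make the blocks the leaves of a balanced tree whose nodes record the number, minimum and maximum of the entries below them.
The tree adds $O(n)$ bits, and each operation we need visits $O(\lg n)$ nodes and scans $O(1)$ blocks.
The same algorithms then build the index in $O(n\lg n)$ time and count in $O(m\lg n)$ time, still within $O(n\lg\sigma)$ bits.
This improves on Theorem~\ref{theo:index} when $\lg\psigma=\omega(\lg\lg n)$.

\begin{thebibliography}{99}
\bibitem{AT}
A.~Andersson and M.~Thorup.
Dynamic ordered sets with exponential search trees.
\emph{J. ACM}, 54(3):13, 2007.

\bibitem{Baker93}
B.~S. Baker.
A theory of parameterized pattern matching: algorithms and applications.
In \emph{Proc. STOC}, pages 71--80, 1993.

\bibitem{Deguchi}
S.~Deguchi, F.~Higashijima, H.~Bannai, S.~Inenaga, and M.~Takeda.
Parameterized suffix arrays for binary strings.
In \emph{Proc. Prague Stringology Conference}, pages 84--94, 2008.

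\bibitem{FM}
P.~Ferragina and G.~Manzini.
Opportunistic data structures with applications.
In \emph{Proc. FOCS}, pages 390--398, 2000.

\bibitem{GST}
A.~Ganguly, R.~Shah, and S.~V. Thankachan.
pBWT: Achieving succinct data structures for parameterized pattern matching and related problems.
In \emph{Proc. SODA}, pages 397--407, 2017. See also arXiv:1603.07457.

\bibitem{GGV}
R.~Grossi, A.~Gupta, and J.~S. Vitter.
High-order entropy-compressed text indexes.
In \emph{Proc. SODA}, pages 841--850, 2003.

\bibitem{Hashimoto}
D.~Hashimoto, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Computing the parameterized Burrows--Wheeler transform online.
In \emph{Proc. SPIRE}, 2022. arXiv:2206.15100.

\bibitem{Iseri}
K.~Iseri, T.~I, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Breaking a barrier in constructing compact indexes for parameterized pattern matching.
In \emph{Proc. ICALP}, LIPIcs 297, pages 89:1--89:19, 2024.
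Our statement of the theorem and our description of its proof refer to arXiv:2308.05977.

\bibitem{KimCho}
S.-H. Kim and H.-G. Cho.
Simpler FM-index for parameterized string matching.
\emph{Inf. Process. Lett.}, 165:106026, 2021.

\bibitem{Survey}
J.~Mendivelso, S.~V. Thankachan, and Y.~J. Pinz\'on.
A brief history of parameterized matching problems.
\emph{Discret. Appl. Math.}, 274:103--115, 2020.

\bibitem{MN}
J.~I. Munro and Y.~Nekrich.
Compressed data structures for dynamic sequences.
In \emph{Proc. ESA}, pages 891--902, 2015. arXiv:1507.06866.

\bibitem{Navarro}
G.~Navarro.
Wavelet trees for all.
\emph{J. Discrete Algorithms}, 25:2--20, 2014.
\end{thebibliography}

\end{document}
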